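\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\oo}{\mathfrak o}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Vol}{\operatorname{Vol}}
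\newcommand{\abs}{|{\bullet}|}

\numberwithin{equation}{section}
\begin{document}
\title[A short proof of nonstandard matching]{A short proof of nonstandard matching for toric periods on $\mathrm{PGL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakellaridis showed that an explicit integral transform identifies the orbital integrals for $T\backslash\PGL_2/T$ with the Kuznetsov orbital integrals of a nonstandard space of test functions. We reprove this over every local field, for split and nonsplit $T$. The nonstandard space is the tensor square of a principal series, and the two spaces of orbital integrals are the same quotient of it. Neither Kloosterman germs nor stationary phase are needed. The argument also gives the fundamental lemma for the Hecke algebra, with a corrected sign in the nonsplit case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

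\subsection{}
Let $G=\PGL_2$ over a local field $F$, and let $T$ be a maximal torus, with quadratic character $\eta$. In \cite{Sak13}, Sakellaridis compares two spaces of functions of one variable. The space $\cS(\cZ)$ consists of the orbital integrals for $T\backslash G/T$, inner forms included. The space $\cS(\cW)$ consists of the Kuznetsov orbital integrals of test functions whose asymptotics are dictated by $L(\pi,\frac12)L(\pi\otimes\eta,\frac12)$. This comparison is the local input for his proof of Waldspurger's formula \cite{Sak19}. Our aim is to derive it directly from the definitions.

\subsection{}
Write $\cF$ for the Fourier transform, and set
\[
\iota f(x)=\eta(x)|x|^{-1}f(x^{-1}),\qquad \cG=\cF\circ\iota\circ\cF .
\]
Each of the two spaces carries a linear functional $\langle\ \rangle$, called the inner product. The main theorem \cite[\S5.1]{Sak13} is the following.

\begin{theorem*}[``Matching'' \ref{matching}]
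The map $f\mapsto\abs\cG f$ is a topological isomorphism of $\cS(\cZ)$ onto $\cS(\cW)$. It multiplies inner products by the leading coefficient of $\gamma(\eta,s,\psi)$ at $s=0$.
\end{theorem*}

For unramified data, the spaces contain basic vectors $f^0_\cZ$ and $f^0_\cW$, and we also prove the companion statement.

\begin{theorem*}[``Fundamental Lemma'' \ref{FL}]
Every element $h$ of the spherical Hecke algebra satisfies $\abs\cG(h\star f^0_\cZ)=\eta\cdot(h\star f^0_\cW)$.
\end{theorem*}

Two signs need care when $T$ is nonsplit. The factor $\eta$ in the second theorem is absent from the arXiv version of \cite[\S5.4]{Sak13}, and the example in \S\ref{sssigns} shows that it is necessary. Also, our gamma factor is that of \cite{Tat79}, which differs by $\eta(-1)$ from the one in \cite[\S2.8]{Sak13}. If $\cG$ is replaced by $\eta\cG$, both theorems hold exactly as printed in \cite{Sak13}, with the conventions used there.

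\subsection{}
Let $\cK$ be the space of Schwartz functions on $F$, enlarged by allowing a singularity of type $\ln|x|$ (for split $T$) or $\eta(x)$ (for nonsplit $T$) at zero. Up to a twist, it is the Kirillov model of the principal series induced from $(1,\eta)$. The proof consists of the diagram
\begin{equation}\label{diagram}
\begin{CD}
\cK\hot\cK @>{U}>{\sim}> \{\text{nonstandard test functions}\}\\
@V{R}VV @VV{O}V\\
\cS(\cZ) @>{\abs\cG}>> \cS(\cW).
\end{CD}
\end{equation}
Here $R$ is restriction to the line $\{(\xi,-1-\xi)\}$, $U$ is the local Rankin--Selberg unfolding, and $O$ takes orbital integrals. The vertical maps are onto, and the square commutes by Fourier inversion. Since $\cG$ is unitary, the bottom map is bijective.

The original proof instead matches the two spaces germ by germ. It uses a Nakayama lemma for Schwartz cosheaves, whose proof involves resolution of singularities, together with a study of the irregular locus, the computation of Kloosterman germs, and stationary phase. Its fundamental lemma rests on that of Jacquet \cite{Jac86} and on analytic continuation. None of this is used below. In particular, we never have to find the asymptotics of a Kuznetsov orbital integral.

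\subsection{}
The ingredients are classical. Lemma \ref{Fourier} is the Kirillov model of a principal series, cf.\ \cite{God70}. This lemma, Lemma \ref{baby} and the description of $\cS(\cZ)$ in \S\ref{ssR} are known from \cite[\S\S2--3]{Sak13}, and toric orbital integrals were analyzed earlier in \cite{Jac86}; we include proofs. The map $U$ sends a pair of vectors to the product of a Whittaker function and a section, as in \cite{Jac72}. Proposition \ref{commutes} is a relative of the Hecke unfolding used for the fundamental lemma in \cite[\S5.4]{Sak13}; see also \cite[\S9.5]{SV17}. The count of ideals in Lemma \ref{count} is a local form of one familiar from \cite{GZ86}.

Obtaining a transfer from two quotients of a single representation is the method of Gan and Wan \cite{GW21}, who use the Weil representation to define both the transfer and the test spaces for hyperboloids. Li \cite{Li25} extends their method to prove fundamental lemmas for the split rank one varieties of classical type, with the matching theorem of \cite{Sak21} as input. That theorem treats split groups by reducing the germs to two basic cases, one of which is \cite{Sak13}. Our contribution is the observation that the image of $U$ is \emph{exactly} the space defined by asymptotics in \cite{Sak13}, and that this makes the analysis of Kloosterman germs unnecessary.

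\subsection{Notation}\label{ssnotation}
The field $F$ may have any characteristic, and $|\ |$ is its normalized absolute value. We write $T=E^\times/F^\times$, where $E$ is a quadratic \'etale algebra with norm $\Nm$, and identify $T$ with $E^1=\ker\Nm$ by $t\mapsto\bar t/t$. The letter $\epsilon$ runs over representatives of $F^\times/\Nm E^\times$, one of which is $1$. Put
\[
a(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $N=n(F)$, $N^-=\bar n(F)$. Groups act on functions by right translation.

Fix a nontrivial character $\psi$ of $F$ and the self-dual measure, and let $\cF f(y)=\hat f(y)=\int f(x)\psi(-xy)\,dx$. The operators $\cF$, $\iota$, $\cG$ are unitary on $L^2(F)$. Set
\[
\omega(x)=\eta(x)|x|^{-1},\qquad
\ell(x)=\begin{cases}-\ln|x|&\text{if }\eta=1,\\ \eta(x)&\text{if }\eta\ne1.\end{cases}
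\]
Tate's functional equation \cite[\S3]{Tat79} is the identity of meromorphic families of distributions
\begin{equation}\label{Tate}
\cF^{-1}(\eta\abs^{-s})=\gamma(\eta,s,\psi)\,\eta\abs^{s-1}.
\end{equation}
At $s=0$ the gamma factor has a simple zero if $\eta=1$, and is finite and nonzero otherwise. We denote its leading coefficient by $\gamma^*=\gamma^*(\eta,0,\psi)$.

We write $\cS$ for Schwartz spaces and $\hot$ for the completed projective tensor product. Three standard facts will be used freely.
\begin{enumerate}
\item[(a)] For a Fr\'echet space $V$, the spaces $\cS(F^n)\hot V$ and $C^\infty(M)\hot V$ consist of the $V$-valued Schwartz functions on $F^n$ and smooth functions on the manifold $M$. Thus $\cS(F^m)\hot\cS(F^n)=\cS(F^{m+n})$, and similarly for smooth sections of line bundles. Moreover, $\hot$ preserves surjections of Fr\'echet spaces \cite[Chapters 43, 44, 50, 51]{Tre67}.
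\item[(b)] Restriction to a smooth closed subvariety, and integration over the fibers of $G\to H\backslash G$, are surjective on Schwartz spaces, cf.\ \cite{AG08}.
\item[(c)] Point evaluations are continuous on all our spaces of functions. So, by the closed graph theorem, a linear map between two of them is continuous as soon as its composite with each evaluation is.
\end{enumerate}
For nonarchimedean $F$, a Taylor series means its constant term. The word ``smooth'' may then be read as ``locally constant'', in which case topologies and completions are to be ignored. It may also be read as ``almost smooth'', as in \cite{Sak13}; see Appendix \ref{app}. The proofs are the same for both readings.

\section{The baby case and a principal series.}

\subsection{The Kirillov model}
Let
\[
\cK=\{A+\ell B:\ A,B\in\cS(F)\},\qquad c(A+\ell B)=B(0).
\]
This is a space of functions on $F^\times$, topologized as a quotient of $\cS(F)^2$, and contained in $L^p(F)$ for $1\le p<\infty$. The number $c(f)$ is determined by the behavior of $f$ near zero.

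Let $\cI$ be the $\GL_2(F)$-module of smooth functions $\phi$ on nonzero row vectors with $\phi(tv)=\omega(t)\phi(v)$. We identify $\phi$ with the function $\phi(x)=\phi(x,1)$ on $F$, so that $\phi(1,y)=\iota\phi(y)$. Then $\iota$ is the action of $w$, and $\cS(F)$ is the subspace of those $\phi\in\cI$ for which $\phi(1,y)$ has zero Taylor series at $y=0$.

\begin{lemma}\label{Fourier}
Fourier transform is a topological isomorphism $\cK\to\cI$, and $\hat f(1,0)=\eta(-1)\gamma^*c(f)$.
\end{lemma}

\begin{proof}
Put $\gamma_0=\eta(-1)\gamma^*$. Evaluate \eqref{Tate} at $s=0$ if $\eta\ne1$, and differentiate it there if $\eta=1$. In both cases we find that $\hat\ell=\gamma_0\omega$ on $F^\times$. Choose a smooth function $\phi_0$ on $F$ equal to $\gamma_0\omega$ outside a compact set. Then $\phi_0\in\cI$, and the distribution $\hat\ell-\phi_0$ has compact support. Hence, for $B\in\cS(F)$,
\[
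\cF(\ell B)=\hat\ell*\hat B\equiv\int_F\hat B(b)\,\bar n(-b)\phi_0\,db\pmod{\cS(F)}.
\]
The integral converges in $\cI$, since each seminorm of $\bar n(b)\phi_0$ grows at most polynomially in $b$. Thus $\cF\cK\subset\cI$.

For fixed $b$ and small $y$ we have $(\bar n(-b)\phi_0)(1,y)=\gamma_0\,\omega(1-by)$. The Taylor series of $\omega(1-by)$ is $\sum(by)^m$, $\sum(by)^m(\overline{by})^n$ or $1$, according as $F$ is real, complex or nonarchimedean. So the Taylor coefficients of $\cF(\ell B)(1,y)$ are $\gamma_0$ times the moments of $\hat B$. The constant one is $\gamma_0B(0)$, and each is a fixed nonzero multiple of the corresponding Taylor coefficient of $B$. By Borel's lemma these can be prescribed arbitrarily. As $\cF\cK\supset\cS(F)$, we get $\cF\cK=\cI$. The inverse map, like $\cF$, is continuous for the $L^2$-norm, so both have closed graph.
\end{proof}

Since $\cK$ is stable under $x\mapsto-x$, we obtain an isomorphism
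\[
\kappa:\cI\xrightarrow{\sim}\cK,\qquad \kappa\phi=\cF\bigl(\phi(1,\bullet)\bigr)=\cF\iota\phi .
\]
From $(1,y)n(b)=(1,y+b)$ and $(1,y)a(t)=t\,(1,y/t)$ we read off
\begin{equation}\label{Kirillov}
\kappa(n(b)\phi)(\xi)=\psi(b\xi)\,\kappa\phi(\xi),\qquad
\kappa(a(t)\phi)(\xi)=\eta(t)\,\kappa\phi(t\xi).
\end{equation}

\subsection{Orbital integrals}
Fix a Haar measure $\mu$ on $T$. Put $v_T=\frac12\mu(T)$ if $T$ is nonsplit, and $v_T=\lim_{s\to0^+}s\int_{|t|\le1}|t|^s\,d\mu(t)$ if $T=F^\times$. This is the constant $\Vol(T(F)_0)/(F^\times:\Nm E^\times)$ of \cite{Sak13}.

\begin{lemma}\label{baby}
To $(\Phi^\epsilon)\in\bigoplus_\epsilon\cS(E)$ attach the function $f$ on $F^\times$ given by
\[
f(\epsilon\Nm z)=\int_{E^1}\Phi^\epsilon(zt)\,d\mu(t).
\]
This defines a continuous surjection onto $\cK$, and $c(f)=v_T\sum_\epsilon\eta(\epsilon)\Phi^\epsilon(0)$.
\end{lemma}

\begin{proof}
Let $E$ be a field. The $E^1$-invariant Schwartz functions on $E$ are the pullbacks of Schwartz functions on $F$ under the norm. Only the origin needs attention. For $\CC/\RR$, this is Whitney's theorem that a smooth even function of $x$ is a smooth function of $x^2$ \cite{Whi43}. In the nonarchimedean case, subtracting a locally constant function leaves a Schwartz function on $E^\times$. So the average of $\Phi^\epsilon$ over $E^1$ is $A^\epsilon(\epsilon\Nm z)$, where $A^\epsilon\in\cS(F)$ is arbitrary and $A^\epsilon(0)=\Phi^\epsilon(0)$. Then $f=v_T\sum_\epsilon(1+\eta(\epsilon)\eta)A^\epsilon$, which proves the claims.

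Let $E=F^2$. We may take $d\mu=dt/|t|$. If $\Phi'$ is the Fourier transform of $\Phi$ in the second variable, then
\[
\hat f(x)=\iint\Phi(t,t')\psi(-xtt')\,dt'\,dt=\phi(x,1),\qquad
\phi(x,y):=\int_F\Phi'(ty,tx)\,dt .
\]
Clearly $\phi\in\cI$. Every $\phi\in\cI$ arises: take $\Phi'(y,x)=(u\phi)(x,y)$, with $u\in C_c^\infty(F^2\smallsetminus0)$ satisfying $\int u(tv)\,d\mu(t)=1$ for all $v\neq0$. Lemma \ref{Fourier} now shows that the image is $\cK$, and that $\gamma^*c(f)=\phi(1,0)=\Phi(0)$. Finally, pairing \eqref{Tate} with $B\in\cS(F)$ and letting $s\to0^+$ gives $B(0)=\gamma^*v_TB(0)$.
\end{proof}

\section{The torus quotient.}

\subsection{Coordinates}
Let $D^\epsilon=E\oplus Ej$ be the quaternion algebra with $j^2=\epsilon$ and $j\alpha=\bar\alpha j$. The groups $G^\epsilon=(D^\epsilon)^\times/F^\times$ are the inner forms of $G=G^1$ which contain $T$. An element $g=\alpha+\beta j$ has reduced norm $\nu=\Nm\alpha-\epsilon\Nm\beta$. Put
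\begin{equation}\label{xi}
\xi(g)=-\Nm\alpha/\nu,\qquad z(g)=\bar\alpha\beta/\nu .
\end{equation}

\begin{lemma}\label{surface}
The map $(\xi,z)$ identifies $T\backslash G^\epsilon$ with the surface
\[
X^\epsilon=\{(\xi,z)\in F\times E:\ \epsilon\Nm z=\xi(1+\xi)\},
\]
on which $T=E^1$ acts by multiplication on $z$.
\end{lemma}

\begin{proof}
Take $\theta\in E\smallsetminus F$ and $\delta=\theta-\bar\theta$. The centralizer of $\theta$ is $E$, so $T\backslash G^\epsilon$ is the conjugacy class of $\theta$. By Skolem--Noether, this consists of all elements with the same reduced trace and norm as $\theta$. The elements with the same trace are $\bar\theta-\xi\delta+\delta zj$, and their norm is $\Nm\theta+\Nm\delta\cdot(\xi(1+\xi)-\epsilon\Nm z)$. Multiplying out $g^{-1}\theta g=\nu^{-1}(\bar\alpha-\beta j)\theta(\alpha+\beta j)$ gives the coordinates \eqref{xi}. Finally, $z(gt)=z(g)\bar t/t$.
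\end{proof}

The identity coset is $(-1,0)$ and the other $T$-fixed point is $(0,0)$, so $\xi$ is the coordinate of \cite{Sak13}. Over each $\xi\ne0,-1$ the union of the $X^\epsilon$ has exactly one $T$-orbit, and it is free. For $\Phi=(\Phi^\epsilon)\in\bigoplus_\epsilon\cS(X^\epsilon)$, define the orbital integrals and the inner product by
\[
f(\xi)=\int_{E^1}\Phi^\epsilon(\xi,zt)\,d\mu(t),\qquad
\langle f\rangle=v_T\sum_\epsilon\eta(\epsilon)\Phi^\epsilon(-1,0),
\]
where $(\xi,z)\in X^\epsilon$ lies in that orbit. The space $\cS(\cZ)$ consists of these functions $f$, with the quotient topology.

\subsection{One variable or two}\label{ssdescent}
In \cite{Sak13} the test functions have a second variable, in $H\backslash G$, and are integrated over the diagonal action of $G$. We recall why this makes no difference, here or in the next section. Let $(H,\chi,x_0)$ be $(T,1,1)$ or $(N^-,\psi,w)$, and let $V$ be the space of test functions in the first variable; in the first case, $G$ stands for any $G^\epsilon$. The test functions in two variables are
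\[
\Phi_2(x,g)=\int_H\tilde\Phi(x,hg)\chi(h)\,dh,\qquad\tilde\Phi\in V\hot\cS(G).
\]
The formula $\Phi(x)=\int_G\tilde\Phi(xg,g)\,dg$ defines a continuous map to $V$. It is onto: take $\tilde\Phi(x,g)=\Phi(xg^{-1})u(g)$, with $u\in C_c^\infty(G)$ of integral $1$. By Fubini's theorem,
\begin{gather*}
\int_G\Phi_2(xg,g)\,dg=\int_H\Phi(xh)\chi(h)^{-1}dh,\\
\int_{H\backslash G}\Phi_2(x_0g,g)\,dg=\Phi(x_0).
\end{gather*}
So our spaces of orbital integrals, quotient topologies and inner products are those of \cite[\S\S3.5, 3.6, 4.6, 4.9]{Sak13}.

\subsection{Restriction to a line}\label{ssR}

\begin{proposition}\label{propR}
The space $\cS(\cZ)$ embeds continuously in $L^2(F)$, and $\langle f\rangle$ depends only on $f$. There is a continuous surjection $R:\cK\hot\cK\to\cS(\cZ)$ with
\[
R(f_1\otimes f_2)(\xi)=f_1(\xi)f_2(-1-\xi),\qquad
\langle R(f_1\otimes f_2)\rangle=f_1(-1)\,c(f_2).
\]
\end{proposition}

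\begin{proof}
The $\Phi^\epsilon$ are the restrictions of arbitrary Schwartz functions on $F\times E$. Tensor Lemma \ref{baby} with $\cS(F)$, and restrict the resulting functions on $F\times F^\times$ to the parabola $\{(\xi,\xi(1+\xi))\}$. This gives
\[
\cS(\cZ)=\{f=A(\xi)+\ell(\xi(1+\xi))B(\xi):\ A,B\in\cS(F)\},\qquad\langle f\rangle=B(-1),
\]
and hence the first sentence.

Now $\xi(1+\xi)$ is $\xi$ times a factor equal to $1$ at $0$, and also $-1-\xi$ times a factor equal to $1$ at $-1$. So $\cS(\cZ)$ consists of the functions which are Schwartz away from $0$ and $-1$, and equal to $k_1(\xi)$ near $0$ and to $k_2(-1-\xi)$ near $-1$, for some $k_1,k_2\in\cK$. In these terms $\langle f\rangle=c(k_2)$. Therefore $f_1(\xi)f_2(-1-\xi)$ lies in $\cS(\cZ)$ and has the stated inner product. This bilinear map is separately continuous by (c), hence continuous, and it defines $R$.

If $u\in C_c^\infty(F)$ equals $1$ near $-1$ and $0$ near $0$, then $f-R(k_1\otimes u+u\otimes k_2)$ belongs to $\cS(F)$. Since $\cS(F)=R(\cS(F^2))$, the map $R$ is onto.
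\end{proof}

\section{The Kuznetsov quotient and its unfolding.}

\subsection{Nonstandard functions}
Let $\cV$ be the space of functions $\Phi$ on $G$ which satisfy $\Phi(n(b)g)=\psi(b)\Phi(g)$ and, locally in $g$, have the form
\[
\Phi(a(\xi)g)=|\xi|\bigl(A(\xi,g)+\ell(\xi)B(\xi,g)\bigr),
\]
with $A,B$ smooth in $g$ and Schwartz in $\xi\in F$. These are the nonstandard sections of \cite[\S4.5]{Sak13}: the boundary added there to $N\backslash G$ is $\xi=0$, and $|\xi|$, $|\xi|\ell(\xi)$ span the solutions of the asymptotic equation imposed along it. By (a), the condition says that
\[
\Phi_g(\xi):=|\xi|^{-1}\Phi(a(\xi)g)
\]
defines a smooth map $g\mapsto\Phi_g$ from $G$ to $\cK$. Thus $\cV$ is a closed subspace of $C^\infty(G,\cK)$. It is cut out by the relations
\begin{equation}\label{relations}
\Phi_{n(b)g}(\xi)=\psi(b\xi)\Phi_g(\xi),\qquad\Phi_{a(t)g}(\xi)=|t|\,\Phi_g(t\xi),
\end{equation}
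and $\Phi$ is recovered as $\Phi(g)=\Phi_g(1)$.

\subsection{Orbital integrals}
For $\Phi\in\cV$ and $\xi\in F^\times$, put
\[
O_\xi(\Phi)=\int_F\Phi(a(\xi)\bar n(x))\psi(-x)\,dx,\qquad\langle O(\Phi)\rangle=\Phi(w).
\]
In $G$ we have $\bar n(x)=n(x^{-1})a(-x^{-2})w\,n(x^{-1})$, so
\begin{equation}\label{Iwasawa}
\Phi(a(\xi)\bar n(x))=\psi(\xi/x)\,\Phi\bigl(a(-\xi/x^2)\,w\,n(x^{-1})\bigr).
\end{equation}
For $|x|\ge1$ and $\xi$ in a compact subset of $F^\times$, this is bounded by a continuous seminorm of $\Phi$ times $|x|^{-2}(1+\ln|x|)$. Hence $O_\xi(\Phi)$ converges absolutely, and is continuous in $\xi$ and in $\Phi$. We let $\cS(\cW)=O(\cV)$, with the quotient topology. The proof of Theorem \ref{matching} will show that $\Phi(w)$ depends only on $O(\Phi)$.

\subsection{Unfolding}
Let $e=(0,1)$.

\begin{proposition}\label{propU}
There is a topological isomorphism $U:\cK\hot\cK\to\cV$ such that, for $g\in\GL_2(F)$,
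\begin{equation}\label{U}
U(f_1\otimes f_2)_g=\omega(\det g)^{-1}\,\hat f_2(eg)\,\kappa(g\hat f_1).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Fourier} and (a), $\cF\otimes\cF$ identifies $\cK\hot\cK$ with the space of smooth functions $\Psi(v,v')$ of two nonzero row vectors which are $\omega$-homogeneous in each. The stabilizer of $e$ in $\GL_2(F)$ consists of the matrices $p=n(b)a(t)$. The formulas
\[
P_g(v)=\omega(\det g)^{-1}\Psi(vg,eg),\qquad
\Psi(v,eg)=\omega(\det g)\,P_g(vg^{-1})
\]
are therefore mutually inverse isomorphisms between this space and the space of smooth maps $P:\GL_2(F)\to\cI$ satisfying
\[
P_{pg}=\omega(\det p)^{-1}\,pP_g,\qquad P_{\lambda g}=P_g\quad(\lambda\in F^\times).
\]
Indeed, the first condition says that the formula for $\Psi$ depends only on $eg$, and the second that $\Psi$ is homogeneous in $v'$. Smoothness is preserved because $g\mapsto eg$ has smooth local sections. By \eqref{Kirillov}, the isomorphism $\kappa$ turns the first condition into the relations \eqref{relations} for $\Phi_g=\kappa P_g$. The second says that $\Phi$ is a function on $G$.
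\end{proof}

We record three consequences of \eqref{U} for $\Phi=U(f_1\otimes f_2)$. Write $\psi_x(s)=\psi(xs)$. Since $e\bar n(x)=(x,1)$, $\bar n(x)\hat f_1=\cF(\psi_{-x}f_1)$ and $\kappa\cF=\cG$,
\begin{equation}\label{Ubigcell}
\Phi(a(\xi)\bar n(x))=|\xi|\,\hat f_2(x)\,\cG(\psi_{-x}f_1)(\xi).
\end{equation}
Since $ew=(1,0)$, $\omega(\det w)=\eta(-1)$ and $\kappa(w\hat f_1)=\cF^2f_1$, Lemma \ref{Fourier} gives
\begin{equation}\label{Uw}
\Phi(w)=\gamma^*f_1(-1)\,c(f_2).
\end{equation}
Since $a(t)\hat f=|t|^{-1}\cF(f(\bullet/t))$,
\begin{equation}\label{Ua}
a(t)\Phi=\omega(t)\,U\bigl(f_1(\bullet/t)\otimes f_2(\bullet/t)\bigr).
\end{equation}

\section{Matching and the fundamental lemma.}

\subsection{Matching}

\begin{proposition}\label{commutes}
For every $\varphi\in\cK\hot\cK$ we have $O(U\varphi)=\abs\cG(R\varphi)$.
\end{proposition}

The equality holds almost everywhere, and it provides the $L^2$-function $\cG(R\varphi)$ with a continuous representative on $F^\times$.

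\begin{proof}
The left side is continuous in $\varphi$ for pointwise convergence, and $\cG(R\varphi)$ is continuous in $\varphi$ for the $L^2$-norm. So we may assume that $\varphi=f_1\otimes f_2$.

Choose $u\in C_c^\infty(F)$ with $u(0)=1$, and for $t\in F^\times$ let $f_{2,t}$ be the inverse Fourier transform of $u(tx)\hat f_2(x)$. By Fourier inversion,
\[
\int_F u(tx)\hat f_2(x)\psi(-x)\,\psi_{-x}f_1\,dx=f_1(\bullet)\,f_{2,t}(-1-\bullet).
\]
The integrand is a continuous, compactly supported function of $x$ with values in $L^2(F)$, so we may apply $\cG$ under the integral. By \eqref{Ubigcell}, for almost all $\xi$,
\[
\int_F u(tx)\,U\varphi(a(\xi)\bar n(x))\,\psi(-x)\,dx
=|\xi|\,\cG\bigl(f_1(\bullet)f_{2,t}(-1-\bullet)\bigr)(\xi).
\]
Let $t\to0$ along a sequence. The left side tends to $O_\xi(U\varphi)$ by dominated convergence. The function $f_{2,t}$ is the convolution of $f_2$ with an approximate identity, so it tends to $f_2$ in $L^4$. As $f_1\in L^4$, the argument of $\cG$ tends to $R\varphi$ in $L^2$.
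\end{proof}

\begin{theorem}\label{matching}
The map $\abs\cG:\cS(\cZ)\to\cS(\cW)$ is a topological isomorphism, and
\[
\langle\,\abs\cG f\,\rangle=\gamma^*(\eta,0,\psi)\,\langle f\rangle .
\]
\end{theorem}

\begin{proof}
The maps $R$ and $O\circ U$ are continuous surjections of Fr\'echet spaces, by Propositions \ref{propR} and \ref{propU}, hence quotient maps. Since $\abs\cG$ is injective on $L^2(F)$, Proposition \ref{commutes} shows that they have the same kernel, and that $\abs\cG$ is the induced isomorphism. By \eqref{Uw} and Proposition \ref{propR}, we have $U\varphi(w)=\gamma^*\langle R\varphi\rangle$ for pure tensors, and hence for all $\varphi$ by continuity.
\end{proof}

\begin{remark}
Multiplication by $\eta\circ\det$ is an automorphism of $\cV$. It multiplies $O_\xi(\Phi)$ by $\eta(\xi)$, and $\Phi(w)$ by $\eta(-1)$. So the theorem also holds for $\eta\abs\cG$, with the constant $\eta(-1)\gamma^*=\gamma^*(\eta,0,\psi^{-1})$.
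\end{remark}

\subsection{Basic vectors}
From now on $F$ is nonarchimedean, with integers $\oo$, uniformizer $\varpi$ and residue field of order $q$. We assume that $E$ is split or unramified and that $\psi$ has conductor $\oo$. The integral structure is $M_2(\oo)=\operatorname{End}_\oo(\oo_E)=\oo_E\oplus\oo_Ej$, with $j^2=1$. Put $K=G(\oo)$, and take $\mu(T(\oo))=1$. The number of ideals of $\oo_E$ with norm $s\oo$ is
\[
r(s)=\sum_{n\ge0}\eta(\varpi)^n1_{\varpi^n\oo}(s).
\]
On $\oo$ this equals $1-\log_q|s|$ or $\frac12(1+\eta(s))$, so $r\in\cK$ and $\eta r=r$.

Let $\Delta_m\subset M_2(\oo)$ be the set of matrices whose determinant has valuation $m$, and let $\tau_m=\sum_{g\in\Delta_m/\GL_2(\oo)}g$ be the classical Hecke operator on $K$-invariant functions. The elements $h_m=q^{-m/2}\tau_m$, $m\geq0$, form the basis of the spherical Hecke algebra which corresponds to the representations $\operatorname{Sym}^m$ of the dual group. Let $W_m\in\cV^K$ be supported on $Na(\varpi^m)K$, with $W_m(a(\varpi^m))=1$. The Casselman--Shalika formula \cite{CS80} reads $h_mW_0=q^{-m/2}W_m$.

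The basic test functions of \cite[\S5.3]{Sak13} are $1_{TK}\in\cS(X^1)$ and
\[
\Phi^0=\Bigl(\sum_{m\ge0}q^{-m/2}h_m\Bigr)\Bigl(\sum_{n\ge0}\eta(\varpi)^nq^{-n/2}h_n\Bigr)W_0 ,
\]
where the two series represent $L(\pi,\frac12)$ and $L(\pi\otimes\eta,\frac12)$. We write $h\star f^0_\cZ$ and $h\star f^0_\cW$ for the orbital integrals of $h1_{TK}$ and $h\Phi^0$. (The two-variable definitions of \cite{Sak13} multiply both by $\Vol(K)$.)

\begin{lemma}\label{basic}
We have $\Phi^0=U(r\otimes r)$, and $\Phi^0(a(\xi))=L(\eta,1)\,|\xi|\,r(\xi)$.
\end{lemma}

\begin{proof}
By the Clebsch--Gordan rule $h_mh_n=\sum_{l=0}^{\min(m,n)}h_{m+n-2l}$, the product of the two series is $L(\eta,1)\sum_kq^{-k/2}r(\varpi^k)h_k$. This gives the second formula. Next, $\hat r=\sum_n\eta(\varpi)^nq^{-n}1_{\varpi^{-n}\oo}$ equals $L(\eta,1)$ on $\oo$ and $L(\eta,1)\omega$ elsewhere. As an element of $\cI$, it is therefore constant on primitive vectors, so it is $\GL_2(\oo)$-invariant and $\kappa\hat r=\cF\hat r=r$. By \eqref{U}, $U(r\otimes r)$ is $K$-invariant and takes the value $L(\eta,1)|\xi|r(\xi)$ at $a(\xi)$.
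\end{proof}

For $k\in\mathbb Z$, put $\rho_k(\xi)=r(\varpi^k\xi)\,r(\varpi^k(1+\xi))$. It vanishes if $k<0$.

\begin{lemma}\label{count}
For $m\ge0$ we have $\tau_m\star f^0_\cZ=\rho_m$.
\end{lemma}

\begin{proof}
Let $g\in G$ have invariant $\xi\ne0,-1$. The image $\bar\Delta_m$ of $\Delta_m$ in $G$ is stable under inversion, so $(\tau_m1_{TK})(g)$ is the number of $t\in T/T(\oo)$ with $tg\in\bar\Delta_m$. The orbital integral is thus the number of $(t,t')\in(T/T(\oo))^2$ with $tgt'\in\bar\Delta_m$. Since $T\times T$ acts simply transitively on the elements with invariant $\xi$, it is the number of $\oo_E^\times$-double cosets of elements $\alpha+\beta j\in\Delta_m$ with invariant $\xi$. By \eqref{xi}, these elements are given by the pairs $\alpha,\beta\in\oo_E$ with
\[
\Nm\alpha=-\nu\xi,\qquad\Nm\beta=-\nu(1+\xi)\qquad\text{for some }\nu\in\varpi^m\oo^\times .
\]
Units $t,t'$ multiply $(\alpha,\beta)$ by $(tt',t\bar t')$. As $E$ is split or unramified, Hilbert's Theorem 90 shows that this is an arbitrary pair of units with equal norms, and every unit of $\oo$ is the norm of a unit. Hence $(\alpha,\beta)\mapsto(\alpha\oo_E,\beta\oo_E)$ is a bijection from the double cosets to the pairs of ideals with norms $\varpi^m\xi\oo$ and $\varpi^m(1+\xi)\oo$.
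\end{proof}

\subsection{Fundamental lemma}

\begin{theorem}\label{FL}
For all $h$ in the spherical Hecke algebra,
\[
\abs\cG(h\star f^0_\cZ)=\eta\cdot(h\star f^0_\cW).
\]
For $h=h_m$, the right side equals $\eta(\varpi)^m\,h_m\star f^0_\cW$.
\end{theorem}

\begin{proof}
It suffices to treat $h=\tau_m$. Lower triangular coset representatives give
\[
\tau_m\Phi^0=\sum_{i=0}^m\ \sum_{b\in\oo/\varpi^{m-i}}\bar n(b\varpi^{-i})\,a(\varpi^{2i-m})\,\Phi^0 .
\]
We have $O(\bar n(x)\Phi)=\psi(x)O(\Phi)$ for all $\Phi\in\cV$. By Lemma \ref{basic}, \eqref{Ua} and Proposition \ref{commutes},
\[
O(a(\varpi^{-k})\Phi^0)=\eta(\varpi)^kq^{-k}\,\abs\cG\rho_k .
\]
So the terms with $2i>m$ contribute nothing, because $\rho_{m-2i}=0$. Those with $0<2i\le m$ contribute nothing, because $\sum_b\psi(b\varpi^{-i})=0$. The $q^m$ terms with $i=0$ leave
\[
\tau_m\star f^0_\cW=\eta(\varpi)^m\,\abs\cG\rho_m=\eta(\varpi)^m\,\abs\cG(\tau_m\star f^0_\cZ),
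\]
by Lemma \ref{count}. Finally, $\eta\circ\det$ is trivial on the support of $\Phi^0$, because $\eta r=r$. It therefore equals $\eta(\varpi)^m$ on the support of $\tau_m\Phi^0$, and so $\eta\cdot(\tau_m\star f^0_\cW)=\eta(\varpi)^m\,\tau_m\star f^0_\cW$.
\end{proof}

\subsection{The sign}\label{sssigns}
A direct computation confirms that the factor $\eta$ cannot be dropped. Let $E$ be a field, $h=\tau_1$ and $|\xi|=q$. Then $\rho_1$ is the characteristic function of $\varpi^{-1}\oo^\times$. The function $\iota\hat\rho_1$ is $0$ on $\varpi\oo$, is $-1$ on $\oo^\times$, and is constant on the other cosets of $\oo$. Hence
\[
|\xi|\,\cG(\tau_1\star f^0_\cZ)(\xi)=-q\int_{\oo^\times}\psi(-\xi y)\,dy=1 .
\]
On the other side, $\tau_1\Phi^0$ vanishes on $a(\xi)K$, and by \eqref{Iwasawa} only the shell $|x|=q$ contributes to its orbital integral. Thus
\[
(\tau_1\star f^0_\cW)(\xi)=-(\tau_1\Phi^0)(a(\varpi))=-\Phi^0(1)-q\,\Phi^0(a(\varpi^2))=-1 .
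\]

\appendix
\section{Almost smooth functions}\label{app}

Let $F$ be nonarchimedean. Following \cite[Appendix A]{Sak13}, call a function almost smooth if, in local coordinates, $|f(x+y)-f(x)|\le C_k|y|^k$ for every $k$. A function on $F^n$ is Schwartz if, for every $k$, both $|f(x)|$ and $\sup_{0<|y|\le1}|y|^{-k}|f(x+y)-f(x)|$ decay faster than any power of $|x|$. We check that the standard facts used above hold for these Fr\'echet spaces.

After a dilation, we may assume that $\psi$ has conductor $\oo$. Expand $f$ in the orthonormal basis $1_{a+\oo^n}(x)\psi(b\cdot x)$, with $a,b$ running over representatives of $(F/\oo)^n$. For $|b|>1$, the coefficient at $(a,b)$ is bounded by the oscillation of $f$ on the balls of radius $q|b|^{-1}$ in $a+\oo^n$. Conversely, for $x\in a+\oo^n$ and $|y|\le1$, the difference $|f(x+y)-f(x)|$ is at most twice the sum of the absolute values of the coefficients with $|b|>|y|^{-1}$. So $\cS(F^n)$ and $C^\infty(\oo^n)$ are spaces of rapidly decreasing families, on index sets of polynomial growth. The same holds for functions with values in a Fr\'echet space. This proves (a), since our manifolds are disjoint unions of balls. Partial Fourier transforms permute the basis up to scalars of modulus one, so they preserve $\cS(F^n)$.

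A change of variables with Lipschitz constant $L$ multiplies $C_k$ by at most $L^k$. This replaces the chain rule, and gives the polynomial bounds for group translations. For restriction in (b), recall that a nonempty closed subset $Y$ of the ultrametric space $F^n$ admits a $1$-Lipschitz retraction: choose a point of $Y$ in each ball that meets $Y$, and send $x$ to the point chosen in the smallest such ball around $x$. To extend a Schwartz function from $Y$, pull it back by this retraction and multiply by $1_{Y+\oo^n}$. Surjectivity of integration over fibers follows, as over $\RR$, from finitely many semialgebraic local sections and a bump function on $H$.

\end{document}
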